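# A short proof of the existence of typical scales under a lower Ricci curvature bound

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jansen proved that a collapsing sequence of manifolds with a lower Ricci bound can be rescaled so that, at most base points, every limit is a product of $\mathbb R^k$ with a compact space of controlled diameter and dimension. We give a short proof that avoids the Kapovitch–Wilking Rescaling Theorem and the accompanying flow estimates. We first show, using a random broken geodesic, that blow-ups at a common scale have the same dimension at most points. The diameter bounds then follow by compactness, and are uniform.

## 1. Introduction

Throughout, a *manifold* is a complete connected $n$-dimensional Riemannian manifold with $\operatorname{Ric}\ge-(n-1)$. We write $|E|$ for volume. The dimension of a limit space is that of Colding and Naber, recalled in §2.

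**Theorem.** *Let $(M_i,p_i)$ be pointed manifolds converging in the measured Gromov–Hausdorff sense to a space $(X,p)$ of dimension $k<n$. There is a sequence $\lambda_i\to\infty$ with the following property. For every $\varepsilon\in(0,1)$ there are sets $G_i\subset B_1(p_i)$ with $|G_i|\ge(1-\varepsilon)|B_1(p_i)|$ such that:*

*(a) For any $q_i\in G_i$, every sublimit of $(\lambda_iM_i,q_i)$ is isometric to $\mathbb R^k\times K$, where $K$ is compact, $\dim K\le n-k$, and $1/D\le\operatorname{diam}K\le D$. The constant $D$ depends only on $n$ and $\varepsilon$.*

*(b) If $q_i,q_i'\in G_i$, and $(\lambda_iM_i,q_i)$ and $(\lambda_iM_i,q_i')$ converge along the same subsequence to $\mathbb R^k\times K$ and $\mathbb R^k\times K'$, then $\dim K=\dim K'$.*

### Previous results

This is the Main Theorem of Jansen [J], except that there $\lambda_i$ may depend on $\varepsilon$ and $D$ may depend on the sequence. It builds on the Rescaling Theorem of Kapovitch and Wilking [KW, Theorem 5.1], which treats $X=\mathbb R^k$ with Ricci lower bounds tending to zero. In that case even the isometry type of $K$ is independent of the base point.

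A rescaling theorem for RCD spaces is proved in [DSZZ]. Antonelli [A, Proposition 4.4] proves without flows a weaker local statement, in which the scale varies from point to point. Kapovitch and Li [KL] use flow estimates to show that same-scale tangent cones have constant dimension along the interior of a limit geodesic.

Jansen's is the only proof of the full theorem that I know. It derives a local version from the Rescaling Theorem and compares dimensions by showing that certain flows are bi-Lipschitz on large sets. It then matches the local scales along chains of balls, applying the Colding–Naber Hölder continuity theorem in $X$.

### What is new

We prove the equality of dimensions first, for all scales at once (Proposition 3). This already forces the diameters of the factors $K$ to be comparable (Corollary 4). One global scale can therefore be chosen by the intermediate value theorem, and there are no local scales to construct or match. The two uniformity improvements above need no further argument.

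The geometric inputs are volume comparison and the results of Cheeger–Colding and Colding–Naber stated in §2, which [J] also uses. The deepest, Hölder continuity, already underlies the definition of $\dim X$. We use neither the Rescaling Theorem, nor the flow estimates of [KW] and [KL], nor any result proved in [J].

The model for Proposition 3 is Colding and Naber's proof that a single limit space has constant dimension. We run that argument on blow-ups with random base points, in the manner of Benjamini and Schramm [BS].

## 2. Notation and quoted results

Let $\mathcal X$ be the space of pointed Gromov–Hausdorff limits of manifolds. It is compact and metrizable; fix a metric $\mathsf d\le1$ on it. Its members are proper geodesic spaces. For $0<r\le1$ write
$$M(x,r)=(r^{-1}M,x)\in\mathcal X,$$
and likewise for limit spaces. This is continuous in $(x,r)$. If $M_i\to X$ and $x_i\to x$, then $M_i(x_i,r)\to X(x,r)$. We write $\operatorname{avg}_E$ for the mean over $E$.

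### Volume comparison

The Bishop–Gromov inequality makes volume and its limits doubling at bounded radii. This gives Lebesgue's differentiation theorem and the maximal inequality
$$\Big|\Big\{x:\sup_{0<s\le1}\operatorname{avg}_{B_s(x)}h>a\Big\}\Big|\le\frac{C(n)}a\int_Mh\qquad(h\ge0,\ a>0).\tag{1}$$

We also use its infinitesimal form. For $y$ outside the null set $\operatorname{Cut}(x)$, let $\gamma_{xy}:[0,1]\to M$ be the minimizing geodesic from $x$ to $y$. For $0<t\le1$, the map $y\mapsto\gamma_{xy}(t)$ is a smooth injection of $B_4(x)\setminus\operatorname{Cut}(x)$ into itself, with Jacobian at least
$$J(t)=t\left(\frac{\sinh4t}{\sinh4}\right)^{n-1}.\tag{2}$$

### Limit measures and dimension

If $(M_i,p_i)\to(Y,y)$, then along a subsequence the measures $\mu_i=\operatorname{vol}/|B_1(p_i)|$ converge weakly to a measure $\mu$ on $Y$. Moreover, $\mu_i(B_s(x_i))\to\mu(B_s(x))$ whenever $x_i\to x$ [CC1, §1]. If $E_i\subset B_1(p_i)$ and $\mu_i(E_i)\ge\theta>0$, weak compactness gives, along a further subsequence,
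$$\mu_i|_{E_i}\to f\mu,\qquad0\le f\le1,\qquad\int f\,d\mu\ge\theta.\tag{3}$$
Every point of the support of $f\mu$ is a limit of points of $E_i$.

A point $y\in Y$ is *$m$-regular* if $Y(y,r)\to\mathbb R^m$ as $r\to0$. There is an integer $\dim Y\le n$ such that $\mu$-almost every point is $(\dim Y)$-regular [CN, Theorem 1.18]. Such points are called *generic*. The notation is unambiguous, as $\dim Y$ does not depend on $\mu$ [KL, Theorem 1.9].

As in [J], for a product $Y=\mathbb R^k\times K$ we have $\dim K=\dim Y-k$. Indeed, $(v,z)$ is $(k+l)$-regular in $Y$ exactly when $z$ is $l$-regular in $K$. Since $K$ is geodesic, $\dim K=0$ only if $K$ is a point.

We will use the following elementary fact about products.

**(P)** Every sequence $\mathbb R^k\times K_j$ in $\mathcal X$ has a subsequence converging to some $\mathbb R^k\times K$, with $\operatorname{diam}K_j\to\operatorname{diam}K$ in $[0,\infty]$.

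To see this, take a pointed sublimit of the fibres $K_j$ through the base points. Diameter is continuous under pointed convergence of proper geodesic spaces.

### Hölder continuity

By [CN, Theorem 1.1], there are $\alpha,C,r_0>0$, depending only on $n$, such that every unit-speed minimizing geodesic $\gamma:[0,\ell]\to M$ satisfies
$$d_{GH}\big(B_r(\gamma(s)),B_r(\gamma(t))\big)\le\frac C{\delta\ell}\,r\,|s-t|^\alpha\tag{4}$$
whenever $s,t\in(\delta\ell,\ell-\delta\ell)$ and $0<r<r_0\delta\ell$. We need only $\ell=4$.

### Almost splitting

For a smooth map $b=(b^1,\dots,b^k)$ put
$$e(b)=\sum_{j,l}\big|\langle\nabla b^j,\nabla b^l\rangle-\delta_{jl}\big|+\sum_j|\operatorname{Hess}b^j|^2.$$
Suppose $\operatorname{Ric}_{M_i}\ge-o(1)$. The Cheeger–Colding almost splitting theory [CC0, CC2] gives the following, as stated in [KW, Theorem 1.3 and Lemma 2.1].

**(S1)** If $(M_i,x_i)\to\mathbb R^k$, there are harmonic maps $b_i:B_1(x_i)\to\mathbb R^k$ with $|\nabla b_i|\le C(n)$ and $\operatorname{avg}_{B_1(x_i)}e(b_i)\to0$.

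**(S2)** Let $R_i\to\infty$, and let $b_i:B_{R_i}(x_i)\to\mathbb R^k$ be harmonic and uniformly Lipschitz. If $\operatorname{avg}_{B_R(x_i)}e(b_i)\to0$ for every $R>0$, then $(M_i,x_i)$ subconverges to a product $\mathbb R^k\times K$. Here $K$ need not be compact.

## 3. Blow-ups at a common scale have the same dimension

Fix $\zeta=\zeta(n)>0$ smaller than the Gromov–Hausdorff distance between any two of the unit balls of $\mathbb R^0,\dots,\mathbb R^n$. Call $(Y,y),(Y',y')\in\mathcal X$ *adjacent* if
$$d_{GH}\big(\bar B_r(y),\bar B_r(y')\big)\le\zeta r\qquad\text{for all }r>0.$$
This relation is symmetric, closed in $\mathcal X^2$, and preserved by a common rescaling. Letting $r\to0$ shows:

$(\ast)$ If two adjacent spaces have base points that are $m$-regular and $m'$-regular, with $m,m'\le n$, then $m=m'$.

We will join two blow-ups by a finite chain of adjacent spaces with regular base points. Lemma 1 supplies the chains, and Lemma 2 supplies the regularity.

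### Chains

The first lemma rests on a uniform version of the fact that almost every geodesic extends at both ends; compare [CN, Appendix A].

**Lemma 1.** *For each $\sigma>0$ there is $N=N(n,\sigma)$ with the following property. Let $B=B_2(p)$ be a ball in a manifold $M$. Let $W$ be the set of $(x,y)\in B\times B$, with $y\notin\operatorname{Cut}(x)$, for which consecutive members of*
$$\big(M,\gamma_{xy}(a/N)\big),\qquad a=0,\dots,N,$$
*are adjacent. Then $|W|\ge(1-\sigma)|B|^2$.*

*Proof.* Let $\Omega=\{(x,y):d(x,y)<4,\ y\notin\operatorname{Cut}(x)\}$. This symmetric open set contains almost all of $B\times B$. For $\frac12<t<1$, the maps
$$(x,y)\mapsto(x,\gamma_{xy}(t)),\qquad(x,y)\mapsto(\gamma_{yx}(t),y)$$
are smooth injections of $\Omega$ into itself, each with Jacobian at least $J(t)$ by (2). Applying the first and then the second gives
$$\Phi(x,y)=\big(\gamma_{xy}(t-t^2),\gamma_{xy}(t)\big).$$
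The set $S=\Phi(\Omega\cap(B\times B))$ lies in $B'\times B'$, where $B'=B_{2+4(1-t)}(p)$. Hence
$$|S\cap(B\times B)|\ge J(t)^2|B|^2-\big(|B'|^2-|B|^2\big).$$
By Bishop–Gromov, we can fix $t=t(n,\sigma)$ so close to $1$ that the right side is at least $(1-\sigma)|B|^2$.

It remains to choose $N$ so that $S\cap(B\times B)\subset W$. Put $\delta=(1-t)/2$. Each pair in $S$ lies on a minimizing geodesic $\gamma:[0,1]\to M$ of length less than $4$, at parameters in $(\delta,1-\delta)$. So it suffices that $(M,\gamma(s))$ and $(M,\gamma(s'))$ be adjacent whenever $s,s'\in(\delta,1-\delta)$ and $|s-s'|\le1/N$.

This is trivial if $\gamma$ is constant. Otherwise, scale $M$ up until $\gamma$ has length $4$; this preserves the Ricci bound. For $r<4r_0\delta$, use (4). For $r\ge4r_0\delta$, use that the two $r$-balls have Hausdorff distance at most $4/N$. Both bounds are at most $\zeta r$ once $N=N(n,\delta)$ is large. ∎

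We now define the good points. With $W$ as in the lemma, put $W_x=\{y:(x,y)\in W\}$ and
$$A=\{x\in B:|W_x|\ge\tfrac23|B|\},$$
$$H=\{q\in B_1(p):|A\cap B_r(q)|\ge\tfrac12|B_r(q)|\ \text{ for all }0<r\le1\}.$$
By Fubini, $|B\setminus A|\le3\sigma|B|$. Applying (1) to the indicator of $B\setminus A$ gives $|B_1(p)\setminus H|\le C(n)\sigma|B_1(p)|$. Given $\varepsilon\in(0,1)$, fix $\sigma=\sigma(n,\varepsilon)$ so small that the set $H_\varepsilon(M,p):=H$ satisfies
$$|H_\varepsilon(M,p)|\ge(1-\varepsilon/2)\,|B_1(p)|.\tag{5}$$
The corresponding $N$ depends only on $n$ and $\varepsilon$.

### Random base points

The next lemma is in the spirit of Preiss's principle of moving the base point of a tangent measure [Pr].

**Lemma 2.** *Let $M_i$ be manifolds, let $0<r_i\le1$, and let $U_i\subset M_i$ be balls with radii in $[r_i,4]$. Let $x_i$ be a random point of $U_i$ such that, for a constant $L$,*
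$$\mathbb P(x_i\in E)\le L\,|E|/|U_i|\qquad\text{for all Borel }E\subset U_i.\tag{6}$$
*Suppose the laws of $M_i(x_i,r_i)$ converge weakly to $\nu$. Then every Borel set $\mathcal S\subset\mathcal X$ with $\nu(\mathcal S)>0$ contains a space $(Y,y)$ such that $y$ is generic in $Y$, and $(Y,y)$ is a sublimit of $M_i(y_i,r_i)$ for some $y_i\in U_i$.*

*Proof.* Choose a compact $\mathcal C\subset\mathcal S$ with $\nu(\mathcal C)>0$. For each open neighbourhood of $\mathcal C$, the probability that it contains $M_i(x_i,r_i)$ has lower limit at least $\nu(\mathcal C)$. So if $\tau_i\to0$ slowly enough, the sets
$$E_i=\{x\in U_i:\mathsf d(M_i(x,r_i),\mathcal C)<\tau_i\}$$
satisfy $|E_i|\ge\theta|U_i|$ for large $i$, where $\theta=\nu(\mathcal C)/(2L)$.

Cover $U_i$ by the $r_i$-balls centred on a maximal $r_i$-separated subset of $U_i$. The concentric balls of half the radius are disjoint and lie in the double of $U_i$. By doubling, the volumes of the covering balls therefore sum to at most $C(n)|U_i|$. So some centre $z_i$ satisfies
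$$|E_i\cap B_{r_i}(z_i)|\ge\frac\theta{C(n)}\,|B_{r_i}(z_i)|.$$

Pass to a measured sublimit $(Y,z,\mu)$ of $M_i(z_i,r_i)$, and apply (3) to the sets $E_i\cap B_{r_i}(z_i)$. The support of $f\mu$ has positive $\mu$-measure, so it contains a generic point $y$. Take $y_i\in E_i$ with $y_i\to y$. Then $(Y,y)=\lim M_i(y_i,r_i)$, and this limit lies in $\mathcal C$ because $\tau_i\to0$. ∎

### Dimensions and diameters

Call $(Y,Y')\in\mathcal X^2$ an *$\varepsilon$-pair* if
$$Y=\lim M_i(q_i,r_i),\qquad Y'=\lim M_i(q_i',r_i)$$
for some pointed manifolds $(M_i,p_i)$, points $q_i,q_i'\in H_\varepsilon(M_i,p_i)$, and radii $r_i\to0$. The manifolds here are arbitrary.

**Proposition 3.** *Every $\varepsilon$-pair $(Y,Y')$ satisfies $\dim Y=\dim Y'$.*

*Proof.* Let $W$ and $A$ be the sets constructed above for $(M_i,p_i)$. Choose
$$(x,z,x')\in B_{r_i}(q_i)\times B_2(p_i)\times B_{r_i}(q_i')$$
uniformly at random. With probability at least $\frac14$, both $x$ and $x'$ lie in $A$. For such $x,x'$, the set $W_x\cap W_{x'}$ fills at least a third of $B_2(p_i)$. Thus the event $z\in W_x\cap W_{x'}$ has probability at least $\frac1{12}$. Condition on this event, and put
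$$x_i^a=\gamma_{xz}(a/N),\qquad x_i^{2N-a}=\gamma_{x'z}(a/N)\qquad(0\le a\le N).$$
The spaces $M_i(x_i^a,r_i)$, $0\le a\le2N$, form a random chain in which consecutive members are adjacent.

Each $x_i^a$ satisfies (6). For $a=0$ and $a=2N$, take $L=12$, with $U_i=B_{r_i}(q_i)$ and $U_i=B_{r_i}(q_i')$ respectively. The other points lie in $U_i=B_4(p_i)$. For them, applying (2) in the variable $z$ gives
$$\mathbb P(x_i^a\in E)\le\frac{12\,|E|}{J(1/N)\,|B_2(p_i)|},$$
which implies (6) by doubling.

Since $\mathcal X^{2N+1}$ is compact, a subsequence of the chains converges in law to a random chain $(Y^a,y^a)_{a=0}^{2N}$. Adjacency is closed, so consecutive members of this chain are almost surely adjacent.

Let $\mathcal R_m\subset\mathcal X$ be the set of spaces whose base point is $m$-regular. It is Borel, since each map $(Z,w)\mapsto Z(w,r)$ is continuous. Apply Lemma 2 with $\mathcal S=\mathcal X\setminus\bigcup_{m\le n}\mathcal R_m$. This set contains no space with generic base point, so almost surely every $y^a$ is $m$-regular for some $m\le n$.

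For $a=0$ we get more. If $y_i\in B_{r_i}(q_i)$, then every sublimit of $M_i(y_i,r_i)$ is $Y$ itself with a new base point. Lemma 2 with $\mathcal S=\mathcal X\setminus\mathcal R_{\dim Y}$ therefore shows that $y^0$ is almost surely $(\dim Y)$-regular. Likewise, $y^{2N}$ is almost surely $(\dim Y')$-regular.

Take one chain with all these properties and apply $(\ast)$ to each link. ∎

**Corollary 4.** *There is $C_0=C_0(n,\varepsilon)>0$ such that every $\varepsilon$-pair of the form $(\mathbb R^k\times K,\mathbb R^k\times K')$ satisfies*
$$\operatorname{diam}K'\le C_0\operatorname{diam}K\qquad\text{in }[0,\infty].$$

*Proof.* The set of $\varepsilon$-pairs is closed, by a diagonal argument. It is also invariant under rescaling both spaces by any $\lambda>0$: replace $r_i$ by $r_i/\lambda$.

If the claim fails, then for some fixed $k\le n$ there are such pairs with $\operatorname{diam}K_j'>j\operatorname{diam}K_j$. Rescale them so that $\operatorname{diam}K_j\le1/j$ and $\operatorname{diam}K_j'\ge1$. By (P), they subconverge to an $\varepsilon$-pair $(\mathbb R^k,\mathbb R^k\times K')$ in which $K'$ is not a point. These two spaces have different dimensions, contradicting Proposition 3. ∎

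## 4. Splitting at most points

From now on, $(M_i,p_i,\mu_i)\to(X,p,\mu)$ is the sequence in the Theorem. Let $\mathcal P\subset\mathcal X$ be the set of products $\mathbb R^k\times K$; it is closed by (P). The next lemma is the standard maximal function argument, as used in [KW] and [J].

**Lemma 5.** *If $r_i\to0$ and $\tau>0$, then the sets*
$$E_i=\{x\in B_1(p_i):\mathsf d(M_i(x,r_i),\mathcal P)\ge\tau\}$$
*satisfy $\mu_i(E_i)\to0$.*

*Proof.* For $k=0$ the sets are empty, so let $k\ge1$. If the claim fails, pass to a subsequence on which (3) holds. By Lebesgue differentiation, there are a generic $x\in X$ and $\kappa>0$ such that
$$\int_{B_s(x)}f\,d\mu>\kappa\,\mu(B_s(x))\qquad\text{for all small }s.$$
Take $x_i\to x$. For each fixed small $s$, we then have $|E_i\cap B_s(x_i)|\ge\kappa|B_s(x_i)|$ for large $i$.

Now let $s_i\to0$ slowly enough, and work in $\hat M_i=s_i^{-1}M_i$. Then
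$$s_i/r_i\to\infty,\qquad(\hat M_i,x_i)\to\mathbb R^k,\qquad|E_i\cap B_{1/2}(x_i)|\ge\kappa|B_{1/2}(x_i)|.$$
Take $b_i$ from (S1), and positive numbers $\beta_i\to0$ with $\operatorname{avg}_{B_1(x_i)}e(b_i)\le\beta_i^2$. Apply (1) at level $\beta_i$ to $e(b_i)$, extended by zero outside $B_1(x_i)$. The exceptional set has volume at most $C(n)\beta_i|B_{1/2}(x_i)|$. So for large $i$ there is $y_i\in E_i\cap B_{1/2}(x_i)$ with
$$\operatorname{avg}_{B_s(y_i)}e(b_i)\le\beta_i\qquad\text{for all }s\le\tfrac14.$$

The maps $b_i$ are uniformly Lipschitz on $B_{1/4}(y_i)$. Multiply both distances and $b_i$ by $s_i/r_i$. This preserves harmonicity and Lipschitz constants, and does not increase $e(b_i)$. By (S2), with $R_i=s_i/(4r_i)$, the spaces $M_i(y_i,r_i)$ subconverge to a member of $\mathcal P$. This contradicts $y_i\in E_i$. ∎

## 5. Proof of the Theorem

By (P), there are constants $\eta,c>0$, depending only on $n$ and $k$, such that for products in $\mathcal X$,
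$$\begin{aligned}\operatorname{diam}K\ge1&\ \Longrightarrow\ \mathsf d(\mathbb R^k\times K,\mathbb R^k)\ge3\eta,\\ \operatorname{diam}K<c&\ \Longrightarrow\ \mathsf d(\mathbb R^k\times K,\mathbb R^k)<\eta/2.\end{aligned}\tag{7}$$
Since $k<n$, the first line gives $3\eta\le\mathsf d(\mathbb R^n,\mathbb R^k)\le1$.

**The scales.** Consider the continuous functions
$$\varphi_i(r)=\int_{B_1(p_i)}\mathsf d(M_i(x,r),\mathbb R^k)\,d\mu_i(x),\qquad0<r\le1.$$
For fixed $r$, the integrands converge along convergent sequences of points. Hence
$$\limsup_{i\to\infty}\varphi_i(r)\le\int_{\bar B_1(p)}\mathsf d(X(x,r),\mathbb R^k)\,d\mu(x).$$
The right side tends to $0$ as $r\to0$, because almost every point of $X$ is $k$-regular. So there are $t_i\to0$ with $\varphi_i(t_i)<\eta$ for large $i$.

On the other hand, $M_i$ is smooth, so for fixed $i$ we have $\varphi_i(r)\to\mathsf d(\mathbb R^n,\mathbb R^k)\ge3\eta$ as $r\to0$. For large $i$ we can therefore choose $r_i\in(0,t_i)$ with
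$$\varphi_i(r_i)=\eta.$$
Put $\lambda_i=1/r_i$, and put $\lambda_i=1$ for the finitely many remaining indices.

**The sets.** Decreasing $\varepsilon$ if necessary, assume $\varepsilon\le\eta/4$. By (5) and Lemma 5, if $\tau_i\to0$ slowly enough, then
$$G_i=\{x\in H_\varepsilon(M_i,p_i):\mathsf d(M_i(x,r_i),\mathcal P)<\tau_i\}$$
satisfies $\mu_i(G_i)\ge1-\varepsilon$ for large $i$. For the finitely many other indices take $G_i=B_1(p_i)$, which affects no sublimit.

Every sublimit of $(\lambda_iM_i,q_i)$ with $q_i\in G_i$ lies in $\mathcal P$. It is thus a product $\mathbb R^k\times K$, and $\dim K\le n-k$. Two such limits along the same subsequence form an $\varepsilon$-pair, so Proposition 3 proves (b).

**The diameters.** Since $0\le\mathsf d\le1$ and $\varphi_i(r_i)=\eta$, the mean of $\mathsf d(M_i(x,r_i),\mathbb R^k)$ over $G_i$ lies between $\eta-\varepsilon$ and $\eta/(1-\varepsilon)$. Hence for large $i$ there are $u_i,v_i\in G_i$ with
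$$\mathsf d(M_i(u_i,r_i),\mathbb R^k)\le2\eta,\qquad\mathsf d(M_i(v_i,r_i),\mathbb R^k)\ge\eta/2.$$

Let $\mathbb R^k\times K$ be a sublimit at any points $q_i\in G_i$. Along a further subsequence, the blow-ups at $u_i$ and $v_i$ converge to products $\mathbb R^k\times K_u$ and $\mathbb R^k\times K_v$. By (7), $\operatorname{diam}K_u<1$ and $\operatorname{diam}K_v\ge c$. Applying Corollary 4 twice gives
$$c/C_0\le\operatorname{diam}K\le C_0.$$
In particular, $K$ is bounded and proper, hence compact. Taking $D$ to be the largest value of $\max\{C_0,C_0/c\}$ over $k<n$ proves (a). ∎
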